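\documentclass[reqno,12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mcA}{\mathcal A}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcP}{\mathcal P}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\intr}{\mathrm{int}}
\newcommand{\pl}{\preccurlyeq}

\begin{document}

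\title{Recognizing fully faithful spectra using irreducible objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of finite cones of epimorphisms in a locally finitely presentable category determines a spectrum functor. We prove that this functor is fully faithful if and only if every object that is not the limit of its proper quotients is local. Each such category therefore has a finest fully faithful spectrum. We deduce that in any variety with a Mal'cev term, or more generally an edge term, subdirect representations can be upgraded to sheaf representations. We then determine all fully faithful spectra in two cases. For commutative rings, the objects forced to be local are exactly the local rings. For commutative semirings in which $2$ is invertible, the answer is governed by three kinds of points: algebraic, tropical and real.
\end{abstract}

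\tableofcontents

\section{Introduction}

Scheme theory works because nothing is lost in passing from a commutative ring to its spectrum: the ring comes back as the global sections of the structure sheaf. Spectra can be built for many other kinds of objects. Following Coste \cite{Coste}, in the categorical formulation of Jurka, Perutka and Vok\v r\'inek \cite{JPV}, one takes a locally finitely presentable category $\mcA$ and a set of cones that tells which objects count as \emph{local}. The result is an adjunction $\Gamma\dashv\Spec$ and, for every object $R$, a map
\[\varepsilon_R\colon R\to\Gamma\Spec R.\]
This map is often not invertible. Two questions are then basic. For which cones is $\Spec$ fully faithful? And does the category $\mcA$ itself tell us what the local objects should be?

For finite cones, Coste showed that full faithfulness means that the associated Grothendieck topology is subcanonical; see also \cite{Aratake}. This asks for a gluing argument over every finitely presentable object. The paper \cite{JPV} looks for conditions that are easier to use and finds sufficient ones, which involve flatness. In universal algebra, the same problem is known as sheaf representation. There, injectivity of $\varepsilon_R$ is controlled by Birkhoff's subdirectly irreducible algebras \cite{Birkhoff}. As for surjectivity, Keimel's survey \cite{Keimel} records that no general criterion is available and calls it the real challenge.

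We show that surjectivity has a Birkhoff theorem of its own. Call an object \emph{irreducible} if it is not the limit of its proper quotients. This notion does not mention any cones, and $\Spec$ is fully faithful precisely when all irreducible objects are local. This answers both questions: the category $\mcA$ determines a smallest possible class of local objects, and with it an \emph{intrinsic} spectrum. The proof, in Part I, is short.

Part II puts the criterion to work. For classes of algebras with a near-unanimity term, such as lattices, Vaggione obtained sheaf representations whose stalks are assembled from a bounded number of ultraproducts of subdirectly irreducible algebras; see \cite{Campercholi} for this result and its recent refinements. We prove such a theorem for every variety with an edge term, and so for every variety of groups, rings, modules or Lie algebras. We also show that the Zariski spectrum can be singled out among all spectra of commutative rings without mentioning prime ideals or invertible elements.

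Part III, which is the longest, treats commutative semirings, the basic objects of geometry over $\N$ \cite{TV} and of tropical geometry. Here the Zariski topology is not the finest one that can be used. Assuming that $2$ is invertible, we describe all finite subcanonical covers by epimorphisms. They are tested on three kinds of semirings, modelled on local rings, on the tropical numbers and on the non-negative reals. The last kind plays no role in the injectivity of $\varepsilon$ and appears only in gluing.

\section{Main results}

Throughout, $\mcA$ is a locally finitely presentable category. A \emph{cone} is a \emph{finite} family of epimorphisms $(A\to B_j)$ between finitely presentable objects; the cones in all the examples of \cite{JPV} are of this kind. An object $P$ \emph{satisfies} a family $(R\to K_i)$ if each map $R\to P$ factors through some $K_i$. Given a set $C$ of cones, an object is \emph{local} if it satisfies all of them, and a map is \emph{admissible} if it has the right lifting property with respect to their components. These form a subcategory $\mcP\subseteq\mcA$. The functor $\Spec$ takes values in spaces with an $\mcA$-valued sheaf whose stalks lie in $\mcP$. We call $R$ a \emph{fixed point} if $\varepsilon_R$ is invertible.

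We also fix a class $\mcE$ of epimorphisms, whose members $R\to S$ are called \emph{quotients} of $R$. It has to contain the isomorphisms and the components of the cones, and to be closed under composition, pushouts and directed colimits in each $R/\mcA$. Unless stated otherwise, one may think of all epimorphisms. A quotient is \emph{proper} if it is not invertible.

\begin{definition}
An object $R$ is \emph{irreducible} if the canonical map
\[R\longrightarrow\lim_{R\to L\text{ a proper quotient}}L\]
is not invertible. It is \emph{subdirectly irreducible} if this map is not monic.
\end{definition}

\begin{theorem}\label{thm:main}
All quotients of an object $R$ are fixed points if and only if all irreducible quotients of $R$ are local. In particular:
\begin{itemize}
\item $\Spec$ is fully faithful if and only if every irreducible object is local.
\end{itemize}
Similarly, $\Spec$ is faithful if and only if every subdirectly irreducible object is local.
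\end{theorem}

\begin{proof}
See Section~\ref{sec:criterion}.
\end{proof}

Let $C^\intr$ be the set of all cones with components in $\mcE$, up to isomorphism, that are satisfied by all irreducible objects. We call the resulting functor $\Spec^\intr$ the \emph{intrinsic spectrum}. When $\mcE$ consists of all epimorphisms, it depends only on $\mcA$.

\begin{corollary}\label{cor:intrinsic}
The spectrum of $C$ is fully faithful if and only if $C\subseteq C^\intr$. In this case $\mcP^\intr\subseteq\mcP$, and the adjunction gives a natural map $\Spec^\intr R\to\Spec R$.\qed
\end{corollary}

\bigskip

Now let $\mcA$ be a variety of algebras and let $\mcE$ be the class of surjections. A \emph{universal class} $\Sigma\subseteq\mcA$ is one closed under isomorphisms, subalgebras and ultraproducts. Equivalently, it is defined by sentences $\bigwedge p_i=q_i\Rightarrow\bigvee r_j=s_j$, that is, by cones of surjections. We include the tautology $x=x\vee y=x$ among them, so that the admissible maps are the injective ones. The points of $\Spec R$ are then all the quotients of $R$ lying in $\Sigma$, and the structure sheaf is the \emph{canonical sheaf} with these stalks. By Theorem~\ref{thm:main}, there is a least $\Sigma$ whose canonical sheaves represent all algebras, namely the class of subalgebras of ultraproducts of irreducible algebras.

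The next theorem bounds this class. Write $\Sigma_d$ for the class of algebras that embed in a product of $d$ members of $\Sigma$; it is again universal. Edge terms are recalled in Section~\ref{sec:edge}.

\begin{theorem}\label{thm:edge}
Let $\mcA$ be a variety with an $n$-edge term, $n\geq3$, and let $\Sigma$ be a non-empty universal class containing all subdirectly irreducible algebras. Then every $R\in\mcA$ is the algebra of global sections of its canonical sheaf with stalks in $\Sigma_{n-1}$. In particular, $\Sigma_2$ suffices in every Mal'cev variety.
\end{theorem}

\begin{proof}
See Section~\ref{sec:edge}.
\end{proof}

Example~\ref{ex:vector} shows that $\Sigma_2$ cannot be replaced by $\Sigma$. For commutative rings, we allow all epimorphisms again and get a complete answer.

\begin{theorem}\label{thm:rings}
For a set of cones of commutative rings, the following are equivalent: $\Spec$ is faithful; $\Spec$ is fully faithful; every local ring is a local object. If the local objects are exactly the local rings, then every admissible map between them is a local homomorphism.
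\end{theorem}

\begin{proof}
See Section~\ref{sec:rings}.
\end{proof}

Thus, among the faithful spectra of commutative rings, the Zariski spectrum has the fewest local objects and, subject to that, the most admissible maps.

\bigskip

Finally, let $\kk=\N[1/2]$. A commutative $\kk$-algebra is a commutative semiring in which $2$ is invertible. This covers all $\Z[1/2]$-algebras, all idempotent semirings and all algebras over $\R_+=[0,\infty)$. In a semiring or a module, write $x\pl y$ if $x+z=ny$ for some element $z$ and some integer $n\geq1$. Write $x\asymp y$ if $x\pl y\pl x$. A \emph{state} at $u$ is an additive map $\{x\mid x\pl u\}\to\R_+$ sending $u$ to $1$. With pointwise convergence, the states at $u$ form a compact convex set $S_u$, possibly empty.

\begin{definition}
A commutative $\kk$-algebra $P$ is
\begin{itemize}
\item \emph{algebraic} if the elements $r\asymp1$ form a local ring $\Lambda$ under the operations of $P$, with zero $e$ possibly different from $0$, and if $r\in\Lambda$ whenever $r\pl1$ and $r+e$ is a unit of $\Lambda$;
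\item \emph{tropical} if $1+1=1\neq0$ and if $a+b=1$ implies $a=1$ or $b=1$;
\item \emph{real} if it is an $\R_+$-algebra with $1+1\neq1$ in which each $r\pl1$ is a positive scalar or satisfies $1+r=1$.
\end{itemize}
A real semiring is \emph{complete} if, for each $u$, evaluation identifies $\{x\mid x\asymp u\}$ with the set of strictly positive continuous affine functions on $S_u$.
\end{definition}

Local rings containing $1/2$ are algebraic, the tropical polynomial semirings are tropical, and $\R_+[x_1,\dots,x_n]$ is complete real.

\begin{theorem}\label{thm:semirings}
For a set of cones of commutative $\kk$-algebras:
\begin{itemize}
\item $\Spec$ is faithful if and only if all algebraic and all tropical semirings are local;
\item $\Spec$ is fully faithful if and only if all algebraic, all tropical and all complete real semirings are local.
\end{itemize}
\end{theorem}

\begin{proof}
Combine Corollary~\ref{cor:coste} with Propositions~\ref{prop:sufficient}, \ref{prop:nec1} and~\ref{prop:nec2}.
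\end{proof}

Those three propositions apply to all finite families of epimorphisms, finitely presentable or not. We do not treat infinite cones, and we do not know the analogue of Theorem~\ref{thm:semirings} when $2$ is not invertible.

\part{The criterion}

\section{Definitions and recollections}

By an \emph{element} of $R$ we mean a map $G\to R$ with $G$ finitely presentable, and we use the same letter for its images in other objects. A map is monic, respectively invertible, if it is injective, respectively bijective, on elements. Since $\mcA$ is co-wellpowered, the quotients of $R$ form a set up to isomorphism. We order this set by factorization. It has directed suprema, given by colimits.

A family $(R\to K_i)$ is \emph{effective} if
\[R\longrightarrow\prod_iK_i\rightrightarrows\prod_{i,j}K_i+_RK_j\]
is an equalizer. It is \emph{universally} effective, or universally jointly monic, if all its pushouts have the property in question. For an epimorphism $R\to K$, a map $R\to S$ factors through $K$ exactly when $S\to S+_RK$ is invertible.

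A \emph{localization} is a transfinite composite of pushouts of components of the cones. It is \emph{finite} if the composite is finite, and it is a \emph{local form} if its codomain is local. Localizations belong to $\mcE$ and have the left lifting property with respect to admissible maps. We use the following facts from \cite[Sections 5, 6 and 14]{JPV}; see also \cite{Coste,Aratake}.
\begin{itemize}
\item[(S1)] Every map from $R$ to a local object factors through a local form of $R$. The points of $\Spec R$ are the local forms.
\item[(S2)] For a finite localization $R\to K$, the space $\Spec K$ is the open subspace of $\Spec R$ consisting of the local forms that factor through $K$. These open sets form a basis, and their intersections correspond to pushouts.
\item[(S3)] The stalk at a local form $R\to P$ is $P$. Via the maps $\varepsilon_K$, it is the directed colimit of the finite localizations $K$ through which $R\to P$ factors.
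\item[(S4)] The space $\Spec R$ is compact, as the cones are finite.
\end{itemize}
As for any adjunction, $\Spec$ is faithful if and only if all $\varepsilon_R$ are monic in $\mcA$, and fully faithful if and only if they are all invertible.

\section{Proof of the criterion}\label{sec:criterion}

\subsection{Testing covers on irreducible objects}

We start with Birkhoff's argument.

\begin{lemma}\label{lem:birkhoff}
Distinct elements $x,y\colon G\to R$ remain distinct in some subdirectly irreducible quotient of $R$.
\end{lemma}

\begin{proof}
The quotients separating $x$ and $y$ are closed under directed suprema, so there is a maximal one. All its proper quotients identify $x$ with $y$.
\end{proof}

The same idea applies to a compatible family that cannot be glued.

\begin{proposition}\label{prop:key}
Let $(R\to K_i)$ be a finite family of quotients. For a quotient $S$ of $R$, put $S_i=S+_RK_i$.
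\begin{enumerate}
\item The families $(S\to S_i)$ are all jointly monic if and only if each subdirectly irreducible quotient of $R$ factors through some $K_i$.
\item They are all effective if and only if each irreducible quotient of $R$ factors through some $K_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the forward implications, let $S$ be a quotient that factors through no $K_i$. Then the $S_i$ and the $S_i+_SS_j$ are proper quotients of $S$. If $(S\to S_i)$ is jointly monic, then $S\to\lim L$ is monic. Assume that all the families are effective and let $(x_L)$ be an element of $\lim L$. The $x_{S_i}$ glue to an element $x$ of $S$. For any proper quotient $L$ of $S$, both $x$ and $x_L$ map to $x_{L_i}$ in $L_i=L+_SS_i$. Since $(L\to L_i)$ is jointly monic, $x=x_L$ in $L$. Hence $S$ is not irreducible.

The backward implication in (1) is Lemma~\ref{lem:birkhoff} applied to $S$.

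For the one in (2), all the families are jointly monic by (1). The hypothesis passes to quotients, so it is enough to glue a compatible family $x_i\colon G\to K_i$ over $R$. Call a quotient $S$ \emph{good} if it has an element $x_S$ that equals $x_i$ in $S_i$ for all $i$. Such an element is unique. If a directed supremum is good, then so is one of its terms, because $G$ is finitely presentable and only finitely many equations are involved. Suppose that $R$ is not good. Then there is a maximal quotient $S$ that is not good.

If $R\to S$ factored through $K_i$, the image of $x_i$ would serve as $x_S$. So it factors through none. Hence $S$ is not irreducible and all the $S_i$ are proper quotients of $S$. Every proper quotient $L$ of $S$ is good, and the elements $x_L$ are compatible by uniqueness. They therefore come from an element $x$ of $S$. For $L=S_i$, we have just seen that $x_L$ is the image of $x_i$. Thus $x=x_i$ in $S_i$ for all $i$, and $S$ is good after all.
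\end{proof}

Applying the proposition to all pushouts of a family, we get the following.

\begin{corollary}\label{cor:universal}
A finite family of quotients is universally jointly monic if and only if all subdirectly irreducible objects satisfy it. It is universally effective if and only if all irreducible objects satisfy it.\qed
\end{corollary}

\subsection{From covers to global sections}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $(S\to S_j)$ is a pushout of a cone from $C$, then the $\Spec S_j$ cover $\Spec S$. By the sheaf condition, the family is jointly monic as soon as $\varepsilon_S$ is monic. It is effective as soon as $S$, the $S_j$ and the $S_j+_SS_l$ are fixed points.

Assume that all quotients of $R$ are fixed points and let $I$ be an irreducible one. Apply Proposition~\ref{prop:key} to a pushout of a cone to $I$ and to the identity quotient of $I$. It shows that one member of the pushout is invertible. So $I$ is local. In the same way, if all the maps $\varepsilon$ are monic, then subdirectly irreducible objects are local.

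Conversely, assume that all subdirectly irreducible quotients of an object $S$ are local. By Lemma~\ref{lem:birkhoff} and (S1), distinct elements of $S$ have distinct germs at some point. So $\varepsilon_S$ is monic.

Assume now that all irreducible quotients of $R$ are local. This passes to quotients, so it remains to show that each element $s$ of $\Gamma\Spec R$ comes from $R$. By (S2)--(S4), there are finitely many finite localizations $K_i$ whose spectra cover $\Spec R$, and elements $x_i$ of $K_i$ that represent $s$ over $\Spec K_i$. They are compatible, because $\varepsilon$ is monic at $K_i+_RK_j$. Each irreducible quotient of $R$ factors through a local form, and hence through some $K_i$. By Proposition~\ref{prop:key}, the $x_i$ glue to an element of $R$, and its image is $s$.
\end{proof}

Together with Corollary~\ref{cor:universal}, this recovers Coste's criterion in the following form.

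\begin{corollary}\label{cor:coste}
The functor $\Spec$ is faithful if and only if all cones in $C$ are universally jointly monic. It is fully faithful if and only if they are universally effective.\qed
\end{corollary}

\part{Spectra of algebras and rings}

\section{Varieties with an edge term}\label{sec:edge}

An \emph{$n$-edge term} is a term $\tau$ in $n+1$ variables satisfying
\[\tau(y,y,x,x,\dots,x)=\tau(y,x,y,x,\dots,x)=x,\qquad\tau(x,\dots,x,y,x,\dots,x)=x,\]
where the single $y$ may stand in any of the positions $4,\dots,n+1$. A Mal'cev term $p$ gives the $3$-edge term $p(x_2,x_1,x_3)$, and an $n$-ary near-unanimity term $\nu$ gives the $n$-edge term $\nu(x_2,\dots,x_{n+1})$. A variety with an edge term is congruence modular \cite{BIMMVW}.

Congruences $\theta_1,\dots,\theta_n$ are \emph{independent} if each meets the join of the others in $0$. By modularity, their partial joins then satisfy $\theta_I\wedge\theta_J=\theta_{I\cap J}$. The first half of the next proof is close in spirit to the parallelogram property of Kearnes and Szendrei \cite{KS1}, which they applied to dualities for finite algebras in \cite{KS2}.

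\begin{proposition}\label{prop:independent}
In a variety with an $n$-edge term, $n\geq3$, an algebra with $n$ independent non-zero congruences is not irreducible.
\end{proposition}

\begin{proof}
Let $\theta_1,\dots,\theta_n$ be such congruences on $R$. The map $R\to\lim_{\theta\neq0}R/\theta$ is injective, since $\theta_1\wedge\theta_2=0$. A member of the limit is represented by elements $b_\theta\in R$ with $b_\theta\equiv b_\varphi$ modulo $\theta\vee\varphi$. Put $b_i=b_{\theta_i}$, $\alpha=\theta_1\vee\theta_2$ and $\alpha_j=\bigvee_{l\neq j}\theta_l$.

We first find an $x$ that is congruent to $b_1$ modulo $\theta_1$ and to $b_2$ modulo $\theta_2$. Let $B$ be the $\alpha$-class containing $b_1$ and $b_2$. For $u,v,w\in B$, set
\[\mu(u,v,w)=\tau(u,v,w,b_3,\dots,b_n).\]
For $j\geq3$, all arguments other than $b_j$ are congruent to $b_1$ modulo $\alpha_j$, and hence so is the value. As $\bigwedge_{j\geq3}\alpha_j=\alpha$, the value lies in $B$. Further, $b_3,\dots,b_n$ are congruent to $b_1$ modulo $\alpha_2$ and to $b_2$ modulo $\alpha_1$. Since $\alpha\wedge\alpha_2=\theta_1$ and $\alpha\wedge\alpha_1=\theta_2$, the first two identities give, for $y\in B$,
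\begin{equation}\label{eq:mu}
\mu(y,y,b_1)\equiv b_1\pmod{\theta_1},\qquad\mu(y,b_2,y)\equiv b_2\pmod{\theta_2}.
\end{equation}
Consider the bipartite graph on $B/\theta_1\sqcup B/\theta_2$ in which two classes are adjacent if they meet. It is connected. The operation $\mu$ acts on each side and preserves adjacency. Let $v_0,\dots,v_\ell$ be a shortest path from $b_1/\theta_1$ to $b_2/\theta_2$; its length $\ell$ is odd. If $\ell\geq3$, there is a walk $w_0,\dots,w_{\ell-2}$ from $v_2$ to $v_{\ell-2}$. By \eqref{eq:mu},
\[\mu(w_t,v_{t+2},v_t),\qquad 0\leq t\leq\ell-2,\]
is then a shorter walk from $v_0$ to $v_\ell$. So $\ell=1$, which gives $x$.

We claim that $x\equiv b_\theta$ modulo $\theta$ for every $\theta\neq0$. If $\theta\wedge\alpha=0$, then $\theta,\theta_1,\theta_2$ are independent, and $x\equiv b_\theta$ modulo $(\theta\vee\theta_1)\wedge(\theta\vee\theta_2)=\theta$. This applies in particular to $\theta_3$. If $\varphi=\theta\wedge\alpha\neq0$, then $x\equiv b_\varphi$ modulo $\varphi\vee\theta_1\leq\alpha$ and also modulo $\varphi\vee\theta_3$. By modularity, $\alpha\wedge(\varphi\vee\theta_3)=\varphi$. Hence $x\equiv b_\varphi\equiv b_\theta$ modulo $\theta$.
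\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
By Theorem~\ref{thm:main}, we have to show that an irreducible $R$ lies in $\Sigma_{n-1}$. This is clear for the empty algebra, and one-element algebras are not irreducible. So let $R$ have at least two elements.

If $0=\varphi_1\wedge\dots\wedge\varphi_r$ is irredundant, the congruences $\bigwedge_{j\neq i}\varphi_j$ are non-zero and independent. So $r\leq n-1$ by Proposition~\ref{prop:independent}. Take such a decomposition with $r$ as large as possible. By Zorn's lemma, enlarge the $\varphi_i$ one at a time until each is maximal subject to the meet being $0$. The decomposition stays irredundant. No $\varphi_i$ is now a meet of two strictly larger congruences, since that would give a longer irredundant decomposition.

Consequently, every finite jointly monic family of surjections out of $R/\varphi_i$ contains an isomorphism. The cones defining $\Sigma$ are universally jointly monic by Corollary~\ref{cor:universal}. Hence $R/\varphi_i\in\Sigma$ for all $i$, and $R\in\Sigma_{n-1}$.
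\end{proof}

For instance, suppose that the subdirectly irreducible members of a Mal'cev variety have at most $N$ elements. Then each of its algebras is, functorially, the algebra of global sections of a sheaf whose stalks have at most $N^2$ elements.

\section{Commutative rings}\label{sec:rings}

A map $R\to K$ of commutative rings or semirings is \emph{pure} if $X\to K\otimes_RX$ is injective for all $R$-modules $X$. For rings, the connection between purity and the canonical topology is classical; see \cite{AF}.

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
Let $R$ be a local ring and let $(R\to K_i)$ be a universally jointly monic family of epimorphisms. Let $E$ be the injective hull of the residue field. Pushing out to the square-zero extension $R\oplus E$, we see that the socle of $E$ survives in $K\otimes_RE$ for some $K=K_i$. Then $E\to K\otimes_RE$ is injective. Every module embeds in a power of $E$, so $K$ is pure. As $R\to K$ is epic, $K\otimes_R(K/R)=0$, and purity gives $R\cong K$. By Corollary~\ref{cor:coste}, all local rings are therefore local objects whenever $\Spec$ is faithful.

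The Zariski spectrum is fully faithful, so irreducible rings are local rings by Theorem~\ref{thm:main}. By the same theorem, $\Spec$ is fully faithful whenever all local rings are local objects.

Finally, assume that the local objects are exactly the local rings. For a maximal ideal $\nn$ of a ring $A$, the map $A\to A_\nn$ is then a local form. Indeed, it factors through a local form $A\to P$. The preimage in $A$ of the maximal ideal of $P$ contains $\nn$, and so equals $\nn$. Thus $P$ and $A_\nn$ map to each other under $A$ and are isomorphic.

Let $f\colon S\to T$ be an admissible map of local rings and let $f(s)$ be a unit. Map $A=\Z[x]$ to $S$ by $x\mapsto s$. The preimage in $A$ of the maximal ideal of $T$ avoids $x$. Since $A$ is a Jacobson ring, it lies in a maximal ideal $\nn$ that avoids $x$. So $A\to T$ factors through $A_\nn$, and admissibility gives a lift $A_\nn\to S$. Hence $s$ is a unit.
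\end{proof}

\section{Further examples}

\begin{example}\label{ex:vector}
The irreducible vector spaces are those of dimension $1$ or $2$. Higher dimensions are excluded by Proposition~\ref{prop:independent}, and for a plane the limit of the proper quotients is a product of at least three lines.

Over $\F_2$, the spaces of dimension at most $d$ form a universal class. For $d=2$, the spectrum is fully faithful. For $d=1$, it is faithful, but $\Gamma\Spec\F_2^r$ has dimension $2^r-1$. So it is not full, and the adjunction $\Gamma\dashv\Spec$ is not even idempotent.
\end{example}

\begin{example}
In Deitmar's spectrum of commutative monoids, every monoid is local \cite[Section 8]{JPV}. This is not the smallest possible class. Consider the cone
\[g^6=1\ \Longrightarrow\ g^2=1\ \text{ or }\ g^3=1.\]
Its pushouts divide a monoid by the actions of $\langle g^2\rangle$ and of $\langle g^3\rangle$. Each orbit of $\langle g\rangle$ is the product of its two quotients, so the cone is universally effective. It can thus be added without losing full faithfulness.
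\end{example}

\begin{example}
For associative algebras over a field, every non-zero algebra $R$ is local for every faithful spectrum. To see this, let $(R\to K_i)$ be a finite universally jointly monic family of epimorphisms, and let $R$ act on itself by left multiplications. The algebra $I=\End(R)$ of linear operators has a least non-zero ideal, so $I\to I+_RK_i$ is injective for some $i$. An injective epimorphism out of a von Neumann regular ring is invertible. Hence the action of $R$ extends to $K_i$. Restriction of modules along an epimorphism is full, so this action commutes with right multiplications. It therefore gives a retraction $K_i\to R$, and $R\cong K_i$.

Reyes \cite{Reyes} showed that no subcanonical topology on non-commutative rings contains the Zariski covers. Over a field, we see that every finite subcanonical cover by epimorphisms of a non-zero algebra contains an isomorphism.
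\end{example}

\part{Spectra of semirings}

From now on, a semiring is a commutative $\kk$-algebra. Pushouts of semirings are tensor products. Every $R$-module $X$ is a direct summand of the square-zero extension $R\oplus X$. Hence a finite family of epimorphisms $(R\to K_i)$ is universally jointly monic if and only if $K=\prod K_i$ is pure. It is universally effective if and only if
\begin{equation}\label{eq:fork}
X\longrightarrow K\otimes_RX\rightrightarrows K\otimes_RK\otimes_RX
\end{equation}
is an equalizer for every $R$-module $X$.

\section{Modules over semirings}

\subsection{Classes and states}

The relation $\asymp$ is a congruence on any semiring or module, with idempotent quotient. We refer to its classes simply as \emph{classes}; they are the archimedean components of semigroup theory. A \emph{face} is a submonoid that is closed downwards under $\pl$. An example is $X_u=\{x\in X\mid x\pl u\}$. For a semiring $R$, the face $O_R=R_1$ is a subsemiring and acts on each $X_u$.

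For a commutative monoid $M$, let $M^\infty$ be $M$ with an absorbing element $\infty$ adjoined. An additive map $X\to M^\infty$ is the same as a pair $(F,\lambda)$, consisting of a face $F$ and an additive map $\lambda\colon F\to M$; it takes the value $\infty$ outside $F$. On an $\R_+$-module, additive maps to $\R_+^\infty=[0,\infty]$ are monotone and therefore $\R_+$-linear.

\begin{lemma}\label{lem:cancel}
If $x+z=y+z$ with $z\pl x$ and $z\pl y$, then $x=y$. In particular, the class of $u$ embeds in the group completion of $X_u$.
\end{lemma}

\begin{proof}
Choose $N=2^r\geq2$ such that $z/N$ is a summand of both $x/2$ and $y/2$. Put $w_j=((N-j)x+jy)/N$. For $0\leq j<N$, we have $w_j=x/N+c$ and $w_{j+1}=y/N+c$, where $c=((N-1-j)x+jy)/N$. The element $c$ has $x/2$ or $y/2$ as a summand, and hence $z/N$. So $w_j=w_{j+1}$ for all $j$, and $x=w_0=w_N=y$.
\end{proof}

Write $x\gg y$ if $x\asymp y$ and $x=y+z$ for some $z\asymp x$. This $z$ is unique by the lemma. The following is a form of a theorem of Effros, Handelman and Shen \cite{EHS}.

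\begin{lemma}\label{lem:states}
Let $x\asymp y\asymp u$. Then $x\gg y$ if and only if $\psi(x)>\psi(y)$ for all $\psi\in S_u$.
\end{lemma}

\begin{proof}
States are strictly positive on the class $U$ of $u$, which gives one implication. For the other, let $G$ be the group completion of $X_u$. We need to show that $g=x-y$ lies in $U\subseteq G$. If $0\in U$, then $-u$ comes from $X_u$ and $U=G$. Otherwise,
\[p(h)=\inf\{\lambda\in\Z[1/2]\mid\lambda u-h\in U\}\]
is a finite sublinear function on $G$, with $p(\pm u)=\pm1$ and $p(-a)\leq0$ for $a\in X_u$. By the Hahn--Banach theorem, there is an additive $\psi\leq p$ with $\psi(-g)=p(-g)$. It is a state, so $p(-g)<0$. Thus $g+\lambda u\in U$ for some $\lambda<0$, and $g\in U$.
\end{proof}

\subsection{Adjoining negatives}

Let $\kk^\pm=\kk[m]/(m+2=1,\ m^2=1)$ and $X^\pm=\kk^\pm\otimes_\kk X$. The element $e=1+m$ satisfies
\[1+e=1,\qquad m+e=m,\qquad e+e=e^2=e.\]
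In a $\kk^\pm$-module, $x\pl y$ is equivalent to $y+ex=y$. The class of $u$ is a group $G_u$, with neutral element $eu$ and with inverses given by $m$. The map $z\mapsto z+eu$ is an additive retraction $X_u\to G_u$. In a $\kk^\pm$-algebra, the class $\Lambda$ of $1$ is a ring with zero $e$, and it acts on each $G_u$. Algebraic and tropical semirings are $\kk^\pm$-algebras, with $m=-1\in\Lambda$ and $m=1$ respectively.

Let $D=\Q/\Z[1/2]$, an injective cogenerator of $\Z[1/2]$-modules. Then $D^\infty$ is a $\kk^\pm$-module, with $m$ acting by $-1$ on $D$ and fixing $\infty$.

\begin{lemma}\label{lem:cogenerator}
\begin{enumerate}
\item For every $\kk$-module $X$, the map $X\to X^\pm$ is injective and reflects $\pl$.
\item If $Y\subseteq X$ are $\kk^\pm$-modules, each additive map $Y\to D^\infty$ extends to $X$.
\item If moreover $Y\neq X$, there are two distinct additive maps $X\to D^\infty$ that agree on $Y$.
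\end{enumerate}
\end{lemma}

\begin{proof}
(1) Additive maps $X\to D^\infty$ extend to $X^\pm$. The map $(X_y,0)$ detects $x\not\pl y$. Distinct elements in the class of $u$ are separated by some $(X_u,\lambda)$, by Lemma~\ref{lem:cancel}.

(2) Given $(F,\lambda)$ on $Y$, let $F'$ be the downward closure of $F$ in $X$. Since $\pl$ is expressed by an equation, $F'\cap Y=F$. The group completion of $F$ embeds in that of $F'$, because each element of $F'$ is a summand of an element of $F$. So $\lambda$ extends to $F'$.

(3) Let $x\notin Y$. If $ex\notin Y$, the downward closure of $X_x\cap Y$ is a face that avoids $x$ and has the same trace on $Y$ as $X_x$. If $ex\in Y$, choose a non-zero map $G_x/(G_x\cap Y)\to D$ and let $\lambda$ be its composite with $X_x\to G_x$. Then $(X_x,\lambda)$ and $(X_x,0)$ agree on $Y$.
\end{proof}

\subsection{Descent}

The next argument adapts Mesablishvili's proof \cite{Mes} of descent along pure ring maps. For a commutative monoid $Q$, the additive maps $R\to Q$ form an $R$-module $E=\Hom(R,Q)$. An additive map $f\colon X\to Q$ corresponds to the $R$-linear map $\tilde f\colon X\to E$ given by $\tilde f(x)(r)=f(rx)$.

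\begin{lemma}\label{lem:split}
Let $R\to K$ be a map of semirings. Suppose that there is an additive $\psi\colon K\otimes_RE\to Q$ with $\psi(1\otimes h)=h(1)$ for all $h\in E$. Then every additive map $X\to Q$ extends to $K\otimes_RX$, and any two extensions agree on the equalizer of the parallel pair in \eqref{eq:fork}.
\end{lemma}

\begin{proof}
The map $\sigma f=\psi\circ(K\otimes\tilde f)$ extends $f$. Let $g$ be any extension of $f$. The composites of $\sigma g\colon K\otimes K\otimes X\to Q$ with the two parallel maps are $g$ and $\sigma f$. So these agree on the equalizer.
\end{proof}

\begin{proposition}\label{prop:descent}
If $R\to K$ is a pure map of $\kk^\pm$-algebras, then \eqref{eq:fork} is an equalizer for every $R$-module $X$. In particular, a pure epimorphism of $\kk^\pm$-algebras is invertible.
\end{proposition}

\begin{proof}
Take $Q=D^\infty$. Since $E\to K\otimes E$ is injective, Lemma~\ref{lem:cogenerator}(2) provides $\psi$. Let $N\supseteq X$ be the equalizer. Two additive maps $N\to Q$ that agree on $X$ extend to $K\otimes X$, and so they coincide by Lemma~\ref{lem:split}. Hence $N=X$ by Lemma~\ref{lem:cogenerator}(3). For the last claim, take $X=R$.
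\end{proof}

\subsection{Completing a real semiring}

Let $P$ be real. The group completion of $O_P$ is a real vector space in which $1\neq0$, so distinct scalars are distinct in $P$. The formula $1+r=1+\omega(r)$ therefore defines a state $\omega$ at $1$, and this is the only one. An element $r\in O_P$ with $\omega(r)>0$ equals the scalar $\omega(r)$. We write $P^*=\Hom(P,[0,\infty])$ and regard $\omega$ as an element of $P^*$.

\begin{lemma}\label{lem:completion}
Every real semiring $P$ maps to a complete real semiring $\widehat P$ such that the restriction $\widehat P^*\to P^*$ has a $P$-linear section.
\end{lemma}

\begin{proof}
View elements of $P$ as functions $P^*\to[0,\infty]$. For a class $U$, let $\widehat U$ consist of the functions $\xi$ such that, for each $\lambda>1$, there is an $x\in U$ with $\lambda^{-1}x\leq\xi\leq\lambda x$ pointwise. Maps with values in $\{0,\infty\}$ show that the sets $\widehat U$ are disjoint.

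Let $u\in U$. An element of $P^*$ is zero on $U$, or infinite on $U$, or agrees on $P_u$ with a positive multiple of a state. The differences $x-y$ with $x,y\in U$ form a space of continuous affine functions on $S_u$ that contains the constants and separates points. Such a space is uniformly dense among all continuous affine functions \cite[\S I.1]{Alfsen}. By Lemma~\ref{lem:states}, its strictly positive members come from $U$. Thus $\widehat U$ is the set of all strictly positive continuous affine functions on $S_u$.

A pointwise inequality $x\leq\lambda x'$ implies $xy\leq\lambda x'y$, as $P^*$ is a $P$-module. So sums and products extend by continuity to $\widehat P=\bigcup\widehat U$ and make it an $\R_+$-algebra whose classes are the $\widehat U$. Evaluation at $f\in P^*$ extends $f$ to $\widehat P$, and this is the required section. By density, $\widehat P$ and $P$ have the same states at $u$. The class of $1$ in $\widehat P$ consists of the positive scalars. Any other $\xi\pl1$ is a limit of elements $r$ with $1+r=1$, so $1+\xi=1$. Hence $\widehat P$ is real and complete.
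\end{proof}

\section{There are enough points}

All three kinds of points are obtained by setting suitable elements equal to $1$. For idempotent semirings, quotients of this kind are the localizations used by Takagi \cite{Takagi} and Macpherson \cite{Macpherson}.

\begin{lemma}\label{lem:contract}
Let $T\subseteq O_R$ be a multiplicative submonoid and let $P=R/(t=1\mid t\in T)$.
\begin{enumerate}
\item If $r\pl r'$ in $P$, then $tr\pl r'$ in $R$ for some $t\in T$. In particular, $O_R\to O_P$ is surjective.
\item Let $X$ be an $R$-module and let $f_0\colon X_u\to M$ be additive, with $f_0(tz)=f_0(z)$ for all $t\in T$. Then $f_0$ extends to an additive map $P\otimes_RX\to M^\infty$ that is finite at $z\in X$ exactly when $tz\pl u$ for some $t\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The relation ``$tr\pl r'$ for some $t\in T$'' is a preorder containing $\pl$. It is compatible with sums and products, since $T\subseteq O_R$. The associated congruence identifies each $t$ with $1$, and so it contains the kernel of $R\to P$.

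(2) The elements $z$ in question form a face. On it, put $f(z)=f_0(tz)$. This does not depend on $t$, because $f_0(tz)=f_0(tt'z)=f_0(t'z)$. The resulting map $X\to M^\infty$ is additive and $T$-invariant. It therefore factors through $X/(tz=z)=P\otimes_RX$.
\end{proof}

\begin{proposition}\label{prop:separate}
If $x\neq y$ in an $R$-module $X$, there is a map $R\to P$ to an algebraic or tropical semiring such that $x\neq y$ in $P\otimes_RX$.
\end{proposition}

\begin{proof}
Suppose first that $x$ and $y$ lie in different classes, say $x\not\pl y$. Dividing $R$ and $X$ by $\asymp$, we may assume that $R$ is idempotent. Let $T\subseteq O_R$ be a submonoid maximal with the property that $tx\not\pl y$ for all $t\in T$, and form $P$ as above. Lemma~\ref{lem:contract}(2), applied to the zero map on $X_y$, shows that $x\neq y$ in $P\otimes X$. In particular, $P\neq0$.

Let $a+b=1$ in $P$. We may lift $a$ and $b$ to $O_R$, and then $t\pl a+b$ for some $t\in T$. Suppose that neither lies in $T$. By maximality, $t'a^nx\pl y$ and $t'b^nx\pl y$ for some $t'\in T$ and some $n$. Then $t't^{2n}x\pl t'(a^n+b^n)x\pl y$, which is impossible. So $P$ is tropical.

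Suppose next that $x\asymp y$. By Lemma~\ref{lem:cogenerator}(1), we may assume that $R$ is a $\kk^\pm$-algebra. The element $x+my$ of the $\Lambda$-module $G_x$ is non-zero, so its annihilator lies in a maximal ideal $\mm$. Invert $\Lambda\setminus\mm$ in $R$ and in $X$. This keeps $x$ and $y$ distinct. It does not change $R/{\asymp}$, and it replaces $\Lambda$ by $\Lambda_\mm$. We may thus assume that $\Lambda$ is local.

The set $T=\{t\mid t+e=1\}$ is a submonoid of $O_R$, as $r\mapsto r+e$ is a multiplicative map $O_R\to\Lambda$. The retraction $X_x\to G_x$ is $T$-invariant, since $tz+ex=(t+e)z+ex$. By Lemma~\ref{lem:contract}(2), $x\neq y$ in $P\otimes X$. So the class $\Lambda_P$ of $1$ in $P$ is a non-zero ring. By Lemma~\ref{lem:contract}(1), it is a quotient of $\Lambda$, and hence local. Let $r\in O_R$ be such that $r+e$ is a unit of $\Lambda_P$. Then $r+e$ has an inverse $s\in\Lambda$, and $rs+e=1$. So $rs=1$ in $P$, and $r=r+e$ in $P$. Thus $P$ is algebraic.
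\end{proof}

The multiplicativity of extreme states, used in the next proof, is a standard tool for positivity theorems; see \cite{BSS}. Real and tropical points also occur side by side in Fritz's comparison theorems for preordered semirings \cite{Fritz}.

\begin{proposition}\label{prop:realpoint}
Let $x\asymp y$ in an $R$-module $X$ and suppose that $x\gg y$ fails. Then it fails in $P\otimes_RX$ for some map $R\to P$ to a complete real semiring.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:states}, there is a state $\psi$ at $x$ with $\psi(x)\leq\psi(y)$. As a map to $[0,\infty]$, it extends to $\R_+\otimes_\kk X$. So we may assume that $R$ is an $\R_+$-algebra. By the Krein--Milman theorem, we may then take $\psi$ to be an extreme point of $S_x$.

If $r+r'=n$ in $O_R$, then $\psi(r\,\cdot)+\psi(r'\,\cdot)=n\psi$. Extremality gives
\[\psi(rz)=\varphi(r)\psi(z),\qquad\text{where }\varphi(r)=\psi(rx).\]
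It follows that $\varphi\colon O_R\to\R_+$ is a map of $\R_+$-algebras. Let $T=\varphi^{-1}(1)$ and $P_0=R/(t=1\mid t\in T)$. By Lemma~\ref{lem:contract}(2), $\psi$ extends to $f\colon P_0\otimes X\to[0,\infty]$. In particular, $1+1\neq1$ in $P_0$. For $r\in O_R$, either $\varphi(r)>0$ and $r/\varphi(r)\in T$, or $\varphi(r)=0$ and $1+r\in T$. By Lemma~\ref{lem:contract}(1), $P_0$ is real.

Let $P=\widehat{P_0}$. Composing $\tilde f$ with the section from Lemma~\ref{lem:completion} gives an $R$-linear map $X\to P^*$, and hence a map $P\otimes X\to P^*$. Followed by evaluation at $1$, it is an additive map $P\otimes X\to[0,\infty]$ that extends $\psi$. By Lemma~\ref{lem:states}, $x\gg y$ fails in $P\otimes X$.
\end{proof}

\begin{proposition}\label{prop:sufficient}
A finite family of epimorphisms $(R\to K_i)$ that is satisfied by all algebraic and tropical semirings is universally jointly monic. If it is also satisfied by all complete real semirings, it is universally effective.
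\end{proposition}

\begin{proof}
Proposition~\ref{prop:separate} shows that $K=\prod K_i$ is pure, which is the first claim. Then $R^\pm\to K^\pm$ is pure as well.

Let $X$ be an $R$-module and let $x_i\in K_i\otimes X$ be compatible. By Proposition~\ref{prop:descent}, there is a $g\in X^\pm$ that equals $x_i$ in each $(K_i\otimes X)^\pm$. Write $g=a+mb$ with $a,b\in X$. Adding $e(a+b)$ does not change $g$. So $g=x+my$, where $x=2a+b$ and $y=a+2b$ lie in the same class. Then $g\asymp x$ and $y+g=x$. By Lemma~\ref{lem:cogenerator}(1),
\[x_i\asymp x\quad\text{and}\quad y+x_i=x\qquad\text{in }K_i\otimes X.\]
Thus $x\gg y$ in every $K_i\otimes X$, and hence in $P\otimes X$ for every map from $R$ to a complete real $P$. By Proposition~\ref{prop:realpoint}, $x=y+z$ for some $z\asymp x$ in $X$. Lemma~\ref{lem:cancel} gives $z=x_i$ in $K_i\otimes X$ for all $i$.
\end{proof}

\section{All the points are needed}

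In both propositions below, we push the given family out along a map to $P$. We then have to show that one of the resulting epimorphisms $P\to K_i$ is invertible. This is done with a single test module, dual to $P$.

\subsection{Algebraic and tropical case}

\begin{proposition}\label{prop:nec1}
An algebraic or tropical semiring $P$ satisfies every universally jointly monic finite family of epimorphisms.
\end{proposition}

\begin{proof}
Let $E=\Hom(P,D^\infty)$ and $O=O_P$. We define two distinct elements $x,y\in E$. Put $y=(O,0)$. If $P$ is tropical, then $O\setminus\{1\}$ is a face, and we put $x=(O\setminus\{1\},0)$. If $P$ is algebraic, choose a non-zero additive map $\chi\colon\Lambda\to D$ that vanishes on the maximal ideal $\mm$, and put $x=(O,\ r\mapsto\chi(r+e))$. In both cases $x+y=x$, and $x(r)=0$ for all $r\in O$ with $r\not\asymp1$.

For some $K=K_i$, the elements $x$ and $y$ stay distinct in $K\otimes E$. By Proposition~\ref{prop:descent}, it suffices to show that $K$ is pure. Write $\sim$ for the kernel congruence of $E\to K\otimes E$. Suppose that two distinct elements $z,z'$ of a module $X$ become equal in $K\otimes X$. Then $\tilde f(z)\sim\tilde f(z')$ for each additive $f\colon X\to D^\infty$. We derive the contradiction $x\sim y$.

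If $z\not\pl z'$, take $f=(X_{z'},0)$. Then $y+\tilde f(z')=y$, while $w=y+\tilde f(z)$ equals $(F,0)$ with $F=\{r\in O\mid rz\pl z'\}$. The face $F$ contains no $r\asymp1$, so $x+w=w$. Hence
\[x=x+y\sim x+w=w\sim y.\]
The case $z'\not\pl z$ is symmetric.

If $z\asymp z'$, then $d=z+mz'$ is a non-zero element of the $\Lambda$-module $G_z$, and it becomes equal to $ez$ in $K\otimes X$. In particular, $\Lambda\neq0$ and $P$ is algebraic. The annihilator of $d$ lies in $\mm$, so there is an additive $\lambda\colon G_z\to D$ with $\lambda(ad)=\chi(a)$ for all $a\in\Lambda$. Take $f=(X_z,\ v\mapsto\lambda(v+ez))$. Then $x=y+\tilde f(d)\sim y+\tilde f(ez)=y$.
\end{proof}

\subsection{Real case}

\begin{proposition}\label{prop:nec2}
A complete real semiring $P$ satisfies every universally effective finite family of epimorphisms.
\end{proposition}

\begin{proof}
Let $E=P^*$. Suppose that no $K_i\otimes E$ has a state at $\omega$. By Lemma~\ref{lem:states}, each contains a $v_i\asymp\omega$ with $2\omega+v_i=\omega$. These elements are compatible by Lemma~\ref{lem:cancel}. So they glue to a $v\in E$ with $2\omega+v=\omega$. Evaluating at $1$ gives $2+v(1)=1$, which is impossible. Hence, for some $K=K_i$, there is an additive $\psi\colon K\otimes E\to[0,\infty]$ with $\psi(\omega)=1$. We show that $P\to K$ is invertible.

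First, $\psi(h)=h(1)$ for all $h\in E$. If $h(1)<\infty$, then $1+r=1+\omega(r)$ gives $h(r)=\omega(r)h(1)$ on $O_P$. So $h+\omega=(h(1)+1)\omega$, and we apply $\psi$. If $h(1)=\infty$, then $h$ is infinite wherever $0<\omega<\infty$. So $h+\omega=h+2\omega$, which forces $\psi(h)=\infty$.

Since $P\to K$ is epic, Lemma~\ref{lem:split} with $X=P$ now shows that the restriction
\[K^*=\Hom(K,[0,\infty])\longrightarrow P^*\]
is bijective. The additively idempotent elements on either side are the faces. So taking preimages is a bijection from the faces of $K$ to those of $P$.

Let $\kappa\in K$. The face $K_\kappa$ has the same preimage as the face generated by that preimage, so the two are equal. Hence $\kappa\asymp u$ for some $u\in P$. The face $P_u$ is the preimage of a face of $K$, which contains $K_u$. So $P_u$ is the preimage of $K_u$. It follows that restriction is a bijection from the states of $K$ at $u$ to the states of $P$ at $u$. By compactness, it is an affine homeomorphism. The element $\kappa$ thus defines a strictly positive continuous affine function on the states of $P$ at $u$. By completeness, this function is represented by an element $\pi(\kappa)\asymp u$ of $P$. Then
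\begin{equation}\label{eq:pi}
f(\pi(\kappa))=f(\kappa)\qquad\text{for all }f\in K^*.
\end{equation}
Indeed, both sides equal $f(u)$ when $f(u)\in\{0,\infty\}$, and otherwise $f/f(u)$ is a state on $K_u$.

Faces separate the classes of $P$, and states separate the elements of a class. So \eqref{eq:pi} determines $\pi(\kappa)$. Consequently, $\pi\colon K\to P$ is a $P$-linear retraction. Applying $K\otimes\pi$ to the equation $\kappa\otimes1=1\otimes\kappa$ shows that $\kappa$ is the image of $\pi(\kappa)$. Hence $P\cong K$.
\end{proof}

This completes the proof of Theorem~\ref{thm:semirings}.

\subsection{Examples}

The map $\kk\to\kk^\pm$ is epic, because its relations force $m\asymp1$, and then $m+2=1$ determines $m$ by Lemma~\ref{lem:cancel}. So ``$m$ exists'' can be used as a component of a cone.

\begin{example}
The cone with the single component $\kk\to\kk^\pm$ is satisfied by all algebraic and tropical semirings, but not by $\R_+$. Its spectrum is faithful and not full. The real points therefore cannot be left out of Theorem~\ref{thm:semirings}.
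\end{example}

\begin{example}
Each of the following cones is satisfied by all three kinds of semirings, as is the empty cone excluding $0=1$:
\begin{align*}
a+b=1\ &\Longrightarrow\ a\text{ is invertible}\ \text{ or }\ b\text{ is invertible},\\
a+b=1,\ 1+1=1\ &\Longrightarrow\ a=1\ \text{ or }\ b=1,\\
a+b=1\ &\Longrightarrow\ 1+a\text{ is invertible}\ \text{ or }\ m\text{ exists}.
\end{align*}
Together they define a fully faithful spectrum. The first cone gives the Zariski covers, and it implies neither of the other two. The second fails in the semifield of tropical rational functions in one variable. The third fails in the semiring formed by $0$ and those $f\in\Q(a)$ that are regular at $-1$ and are finite and positive on $(0,1)$. Both of these semirings satisfy the first cone.
\end{example}

\end{document}
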